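\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\cosk}{\mathrm{cosk}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Block gluing of homshifts and homotopy $n$-types of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the gluing gap of a $d$-dimensional homshift is either $\Theta(n)$ or $O((\log n)^{d-1})$, and that the second case occurs exactly when the first $d-1$ discrete homotopy groups of an associated graph are finite.
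The exponent $d-1$ is optimal.
This extends to all dimensions the planar dichotomy of Gangloff, Hellouin de Menibus, and Oprocha.
We also exhibit a homshift that is block gluing in dimension two but not in dimension three.
\end{abstract}

\section*{Introduction}

A homshift is the space of all graph homomorphisms from the grid $\Z^d$ to a fixed finite graph $H$.
Homshifts form a basic class of multidimensional shifts of finite type, which includes proper colourings and the hard-core model \cite{CM18}.
The range of order in such a system is measured by its gluing gap \cite{GS21}, the least distance $\gamma(n)$ from which on any two patterns on cubes of side $n$ fit into one configuration.
When the gap is bounded, the shift is called block gluing \cite{BPS10}.

A natural problem is to find the possible growth rates of the gap and to read them off the graph $H$.
Pavlov and Schraudner conjectured that the gap is always bounded or linear (see \cite{CM18,GHO22}).
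Gangloff, Hellouin de Menibus, and Oprocha \cite{GHO22} disproved this, and showed that for $d=2$ the gap is $\Theta(n)$ if the so-called square cover of $H$ is infinite, and $O(\log n)$ otherwise.
It is undecidable which of the two occurs \cite{CGHO25}.
For $d \geq 3$, an infinite square cover still forces a linear gap.
To our knowledge, no general result was available when this cover is finite, and even a gap of order $\sqrt{n}$ had not been excluded.
Chandgotia and Marcus \cite{CM18} also asked whether block gluing can hold in one dimension and fail in a higher one.

Our main result (Theorem~\ref{thm:main}) establishes the dichotomy in every dimension.
We associate to $H$ a reflexive graph $E(H)$ and show that the gap in dimension $d$ is $O((\log n)^{d-1})$ if the discrete homotopy groups $A_1, \ldots, A_{d-1}$ of $E(H)$ are finite, and $\Theta(n)$ otherwise.
Neither half of the planar theorem carries over unchanged.
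The logarithmic bound fails, since there are homshifts with gap $(\log n)^{d-1-o(1)}$.
The square cover no longer decides the matter, since a linear gap can first appear in any prescribed dimension.
Finally, the graph of the rhombic dodecahedron has bounded gap for $d=2$ and linear gap for $d=3$, which answers the question of Chandgotia and Marcus.
We do not characterize the homshifts with bounded gap.

The method comes from the theory of discrete homotopy $n$-types of Kapulkin and Mavinkurve \cite{KM24}.
They capture the low homotopy groups of a graph by a coskeleton of its cubical nerve, which depends only on cubes of bounded dimension, and they treat the resulting lifting problems with minimal fibrations.
We use the same two devices to replace the path fibration of the nerve by finitely many cubes.
This gives a discrete form of a theorem of Ferry and Weinberger \cite{FW13} (see also \cite{CDMW18}): once stretched by a constant factor, every pattern can be contracted in bounded time.
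In a graph, however, stretching itself takes time.
We pay for it one direction at a time, by a doubling argument whose one-dimensional case goes back to \cite{GHO22}.

In Section~\ref{sec:types}, we recall the $n$-types of graphs and construct the finite model.
In Section~\ref{sec:lengths}, we estimate the time needed to contract a map from a grid to a finite reflexive graph.
In Section~\ref{sec:shifts}, we translate these estimates into statements about homshifts.

\section{Homotopy \texorpdfstring{$n$}{n}-types of graphs}\label{sec:types}

This section collects the facts about graph nerves that we use, and draws two consequences from them: a way of computing low homotopy groups, and a uniform bound on nullhomotopies of stretched maps.

\subsection{Background on discrete homotopy theory}

Until Section~\ref{sec:shifts}, a \emph{graph} is a set with a reflexive and symmetric relation $\sim$, and a \emph{map} of graphs is a function preserving this relation.
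All subgraphs are induced.
The intervals $I_n$ and $I_\infty$ have vertex sets $\{0,\ldots,n\}$ and $\Z$, with $i \sim j$ if $|i-j| \leq 1$.
In the box product $Y \bx Z$, two pairs are adjacent if they agree in one coordinate and are adjacent in the other.
A \emph{box} is a box product of finitely many intervals, and a \emph{walk} of length $n$ is a map out of $I_n$.

A \emph{homotopy of length $t$} is a map $Y \bx I_t \to R$.
By reflexivity, a homotopy can always be made longer.
We write $R^Y$ for the graph of maps $Y \to R$ with pointwise adjacency, so that maps $Y \bx Z \to R$ correspond to maps $Z \to R^Y$.
The \emph{discrete homotopy group} $A_k(R,v)$ consists of the maps $I_\infty^{\square k} \to R$ that equal $v$ at all but finitely many vertices, modulo homotopies with the same property \cite{BKLW01,BBLL06}.
We omit $v$ when $R$ is connected.

Our cubical sets have faces, degeneracies, and both connections.
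They carry the Grothendieck model structure, whose weak equivalences are detected by geometric realization (see \cite[\S2.1]{KM24}).
A graph $R$ has two nerves.
The $k$-cubes of $\N_1 R$ are the maps $I_1^{\square k} \to R$.
The $k$-cubes of $\N R$ are the maps $g \colon I_\infty^{\square k} \to R$ that are \emph{stable}: for some $\rho$, the map $g$ factors through the nearest point retraction onto $[-\rho,\rho]^k$.
The faces of such a cube are obtained by fixing a coordinate at $\pm\rho$.
The retraction $I_\infty \to I_1$ induces an inclusion $\N_1 R \subseteq \N R$.

\begin{theorem}[{\cite[\S4]{CK24}}]\label{thm:nerve}
For every graph $R$, the cubical set $\N R$ is a Kan complex and the inclusion $\N_1 R \subseteq \N R$ is a weak equivalence.
Regarding a representative as a cube gives an isomorphism $A_k(R,v) \cong \pi_k(\N R,v)$. \qed
\end{theorem}

A cubical map is an \emph{$m$-equivalence} if it induces a bijection on $\pi_0$ and isomorphisms on $\pi_k$ for $1 \leq k \leq m$.
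The coskeleton $\cosk_m X$ has as $k$-cubes the maps from the $m$-skeleton of $\square^k$ to $X$.

\begin{lemma}[{\cite[\S2]{KM24}}]\label{lem:bijective}
A cubical map that is bijective on cubes of dimension at most $m+1$ is an $m$-equivalence.
In particular, so is $X \to \cosk_{m+1} X$. \qed
\end{lemma}

Filling the $3$- and $4$-cycles of a connected graph $R$ gives a $2$-complex with fundamental group $A_1(R)$ \cite{BKLW01}.
We write $\widetilde{R}$ for the $1$-skeleton of its universal cover.

\begin{proposition}[see \cite{KM25}]\label{prop:cover}
The projection $\widetilde{R} \to R$ is bijective on the neighbourhood of each vertex, and its fibers are in bijection with $A_1(R)$.
A map from a box to $R$ lifts uniquely once the lift of one vertex is chosen.
We have $A_1(\widetilde{R}) = 0$ and $A_k(\widetilde{R}) \cong A_k(R)$ for $k \geq 2$. \qed
\end{proposition}

The following observation will be used repeatedly to reparametrize maps.

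\begin{lemma}\label{lem:reparam}
Let $\varphi, \psi \colon Y \to I_\infty$ be maps with $|\varphi - \psi| \leq t$.
They are joined by a homotopy of length $t$ that stays between $\varphi$ and $\psi$ at every vertex.
\end{lemma}
\begin{proof}
At time $i$, take the pointwise median of $\varphi - i$, $\psi$, and $\varphi + i$.
\end{proof}

\subsection{Computing $n$-types from skeleta}

Cubes of bounded dimension have bounded diameter.
Lemma~\ref{lem:bijective} therefore lets us cut a sufficiently long graph in two.

\begin{lemma}\label{lem:cut}
Let $h \colon R \to I_{m+2}$ be a map, and put $R^- = \{h \leq m+1\}$, $R^+ = \{h \geq 1\}$, and $R^0 = R^- \cap R^+$.
The pushout of
\[
  \N_1 R^- \hookleftarrow \N_1 R^0 \hookrightarrow \N_1 R^+
\]
is a cubical subset of $\N_1 R$ containing its $(m+1)$-skeleton.
In particular, the inclusion is an $m$-equivalence.
\end{lemma}
\begin{proof}
The pushout is the union of $\N_1 R^-$ and $\N_1 R^+$.
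The graph $I_1^{\square k}$ has diameter $k$, so for $k \leq m+1$ the function $h$ cannot take both values $0$ and $m+2$ on a $k$-cube.
\end{proof}

\begin{example}\label{ex:sphere}
Fix $m \geq 1$.
For a nonempty graph $R$, let $\Sigma R$ be obtained from $R \bx I_{m+2}$ by collapsing each end to a vertex, and let $h$ be the second coordinate.
Replacing $h$ by $\min(h,t)$ or $\max(h,t)$ contracts $(\Sigma R)^-$ and $(\Sigma R)^+$, while $(\Sigma R)^0$ is homotopy equivalent to $R$.
By Lemma~\ref{lem:cut}, there is an $(m+1)$-connected map from the suspension of $|\N_1 R|$ to $|\N_1 \Sigma R|$.
Applying $\Sigma$ to a pair of isolated vertices $m$ times, we obtain a finite connected graph $S_m$ with $A_k(S_m) = 0$ for $k < m$ and $A_m(S_m) \cong \Z$.
Far more general realization results are proved in \cite{CK26}.
\end{example}

\subsection{A finite model for the path fibration}

For $C \geq 1$, let $s_C \colon I_\infty \to I_\infty$ be the \emph{stretching map} $x \mapsto \lfloor x/C \rfloor$.
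Note that $s_C \circ s_{C'} = s_{CC'}$.

\begin{proposition}[cf.~\cite{FW13}]\label{prop:stretched}
Let $m \geq 1$, and let $(R,v)$ be a finite connected pointed graph with $A_k(R)$ finite for $1 \leq k \leq m$.
There is an integer $C$ such that, for every $f \colon I_\infty^{\square m} \to R$, the map $f \circ s_C^{\square m}$ is joined to the constant map at $v$ by a homotopy of length $C$.
\end{proposition}
\begin{proof}
Let $p \colon P \to \N R$ be the path fibration.
Thus a $k$-cube of $P$ is a $(k+1)$-cube of $\N R$ whose top face in the last direction is constant at $v$, and $p$ takes the bottom face.
This is a Kan fibration, surjective on vertices, and the $k$th homotopy group or set of its fiber is $A_{k+1}(R)$.

As in \cite[\S2.3]{KM24}, we apply \cite[Thm.~5.1.17]{Cis19} to factor $p$ as a trivial fibration $P \to M$ followed by a minimal Kan fibration $q \colon M \to \N R$.
Minimality means that two cubes of $M$ with the same boundary and the same image are equal whenever they are fiberwise homotopic relative to the boundary.
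Choose a section $j \colon M \to P$, so that $pj = q$, and put $M' = q^{-1}(\N_1 R)$.

We claim that $M'$ has finitely many $k$-cubes for $k \leq m-1$.
There are finitely many possible images in $\N_1 R$ and, by induction on $k$, finitely many possible boundaries.
If the image and the boundary are fixed and admit a filler, then the fiberwise homotopy classes of fillers are in bijection with $\pi_k$ of the fiber.
This is the finite set $A_{k+1}(R)$, and the claim follows from minimality.

Consequently, the target of the map
\[
  M' \longrightarrow \cosk_{m-1} M' \times \N_1 R
\]
has finitely many $m$-cubes.
So there is a finite set $\Phi$ of $m$-cubes of $M'$ such that every $m$-cube of $M'$ has the same boundary and the same image as a member of $\Phi$.
Each member of $j(\Phi)$ is a stable map $I_\infty^{\square (m+1)} \to R$, and we choose one radius $\rho \geq 1$ that works for all of them.

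Now let $f$ be given, and let $\Gamma$ be the cubical set whose nondegenerate cubes are the unit cubes of $\Z^m$ and their faces.
Then $f$ defines a cubical map $\Gamma \to \N_1 R$.
Since $\Gamma$ is weakly contractible, this map lifts to $M'$.
The cubical set $\Gamma$ is obtained from its $(m-1)$-skeleton by attaching the unit $m$-cubes along their boundaries.
We may therefore alter the lift so that it sends each of them into $\Phi$.

Applying $j$, we obtain a map $[-\rho,\rho]^{m+1} \to R$ for every unit $m$-cube, and these maps agree on common faces.
They assemble into a homotopy $I_\infty^{\square m} \bx I_{2\rho} \to R$ from $f \circ s^{\square m}$ to the constant map at $v$, where $s \colon I_\infty \to I_\infty$ differs from $s_{2\rho}$ by at most $1$.
By Lemma~\ref{lem:reparam}, applied in one coordinate at a time, $f \circ s_{2\rho}^{\square m}$ is joined to the constant map by a homotopy of length $2\rho + m$.
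A homotopy may be stretched further in the first $m$ directions, so any multiple $C \geq 2\rho + m$ of $2\rho$ has the required property.
\end{proof}

\section{Lengths of nullhomotopies}\label{sec:lengths}

We now remove the stretching from Proposition~\ref{prop:stretched}, and determine what it costs to do so.
Throughout, $m \geq 1$ and $n \geq 2$, and logarithms are taken to base $2$.
Implied constants may depend on the graph and on $m$.

\begin{definition}
Let $(R,v)$ be a finite connected pointed graph.
We write $\delta^m_R(n)$ for the least $t$ such that every map $I_n^{\square m} \to R$ is joined to the constant map at $v$ by a homotopy of length $t$.
\end{definition}

Changing $v$ changes $\delta^m_R$ by a bounded amount.
Contracting the box one coordinate at a time shows that $\delta^m_R(n) \leq mn + \operatorname{diam} R$.
The section is devoted to the following two theorems.

\begin{theorem}\label{thm:dichotomy}
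Let $R$ be a finite connected graph.
\begin{enumerate}
  \item If $A_k(R)$ is finite for all $1 \leq k \leq m$, then $\delta^m_R(n) = O((\log n)^m)$.
  \item Otherwise, $\delta^m_R(n) = \Theta(n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:optimal}
There is a finite connected graph $D_m$ with $A_k(D_m) = 0$ for $1 \leq k \leq m$ and
\[
  \delta^m_{D_m}(n) = \Omega\bigl( (\log n / \log\log n)^m \bigr).
\]
\end{theorem}

\subsection{The polylogarithmic upper bound}

A \emph{padding} of a walk $w \colon I_a \to G$ is a walk $w \circ \varphi$, where $\varphi \colon I_b \to I_a$ is an order preserving surjection.
We write $e_\Lambda$ for a constant walk of length $\Lambda$, and denote concatenation by juxtaposition.
Lemma~\ref{lem:reparam} provides two kinds of homotopies relative to endpoints.
\begin{itemize}
  \item Two paddings of the same length of a walk of length $a$ are joined in $a$ steps.
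  \item The walks $e_\Lambda z$ and $z e_\Lambda$ are joined in $\Lambda$ steps, whatever the length of $z$.
\end{itemize}
The second of these allows a shortened part of a walk to lend room to a distant part.

\begin{lemma}\label{lem:doubling}
Let $G$ be any graph, let $1 \leq \ell \leq \Lambda$, and put $K = \lceil 2\Lambda/\ell \rceil$.
Let $w_1 \cdots w_N$ be a concatenation of walks of length $\ell$ in $G$, and let $u_1, \ldots, u_N$ be walks of length at most $\ell/2$.
Suppose that, for each $i$, some paddings of $w_i$ and $u_i$ of length $\Lambda$ are joined by a homotopy of length $\Lambda$ relative to endpoints.
If $\bar{u}_i$ is any padding of $u_i$ of length $\ell$, then $w_1 \cdots w_N$ is joined to $\bar{u}_1 \cdots \bar{u}_N$ by a homotopy of length $7K\Lambda \lceil \log(N+1) \rceil$.
\end{lemma}
\begin{proof}
For any walk $z$ ending at the start of $w_i$, we can pass from $e_\Lambda z w_i$ to $e_\Lambda z \bar{u}_i$ in $5\Lambda$ steps, relative to endpoints.
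Indeed, we move $e_\Lambda$ past $z$, change the padding $e_\Lambda w_i$ of $w_i$ to the given one preceded by $e_\ell$, apply the given homotopy, change the resulting padding of $u_i$ to $e_\Lambda \bar{u}_i$, and move $e_\Lambda$ back.

Put $r = \lceil \log(N+1) \rceil$.
Prepend $K$ constant segments of length $\ell$, and append further ones so that there are $2^r K$ segments in all.
For the added segments, take $u_i$ of length $0$.
Group the segments into consecutive blocks of $K$, numbered $0, \ldots, 2^r - 1$.
Call a block \emph{finished} if each of its segments $w_i$ has been replaced by $\bar{u}_i$.
Block $0$ is finished from the start.

A finished block is a padding of a walk of length at most $K\ell/2 \leq K\ell - \Lambda$.
In $K\ell$ steps, it can thus be changed to a padding that ends in $e_\Lambda$.
Using the move above $K$ times, we can then finish any later block, and in $K\ell$ more steps restore the first.
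This takes at most $7K\Lambda$ steps, has no net effect on the blocks in between, and is constant outside the interval spanned by the two blocks.

We proceed in rounds $i = 1, \ldots, r$.
Before round $i$, the blocks whose numbers are divisible by $2^{r-i+1}$ are finished.
Each of them finishes the block $2^{r-i}$ places to its right.
The intervals involved have disjoint interiors, so all this can be done simultaneously.
After round $r$ every block is finished, and we restrict the homotopy to the original interval.
\end{proof}

We apply this lemma to walks in a graph of maps, and induct on the number of directions that have not been stretched.

\begin{proposition}\label{prop:mixed}
Let $(R,v)$ be as in Proposition~\ref{prop:stretched}, and let $0 \leq j \leq m$.
There is an integer $C \geq 1$ such that, for every $n \geq 2$ and every
\[
  f \colon I_n^{\square j} \bx I_\infty^{\square (m-j)} \to R,
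\]
the map $f \circ (\mathrm{id} \bx s_C^{\square (m-j)})$ is joined to the constant map at $v$ by a homotopy of length $\lceil C (\log n)^j \rceil$.
\end{proposition}
\begin{proof}
The case $j = 0$ is Proposition~\ref{prop:stretched}.
Let $j \geq 1$, let $C$ be the constant for $j-1$, and put $T = \lceil C(\log n)^{j-1} \rceil$.
Let
\[
  Y = I_n^{\square (j-1)} \bx I_\infty^{\square (m-j)}, \qquad G = R^Y,
\]
and let $\sigma \colon G \to G$ be precomposition with $\mathrm{id} \bx s_C^{\square (m-j)}$.
The inductive hypothesis reads as follows.
\begin{itemize}
  \item[$(*)$] For every $w \colon I_\infty \to G$, the map $\sigma \circ w \circ s_C$ is joined to the constant map at $v$ by a homotopy of length $T$.
\end{itemize}
Extending by constant maps and restricting, we may apply $(*)$ to finite walks as well.

Put $\ell = 4CT$ and $N = \lceil n/\ell \rceil$.
View $f$ as a walk of length $n$ in $G$, and extend it by a constant walk to a concatenation $w = w_1 \cdots w_N$ of walks of length $\ell$.
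By $(*)$, for each $i$ there is a map $F \colon I_{C\ell} \bx I_T \to G$ with $F(-,0) = \sigma \circ w_i \circ s_C$ and with $F(-,T)$ constant.
Let $u_i$ be the walk of length $2T$ that traverses $F(0,-)$ and then $F(C\ell,-)$ in reverse.
The formula
\[
  (x,t) \longmapsto
  \begin{cases}
    F(0, \min(t, x+T)) & \text{if } -T \leq x \leq 0, \\
    F(x,t) & \text{if } 0 \leq x \leq C\ell, \\
    F(C\ell, \min(t, C\ell + T - x)) & \text{if } C\ell \leq x \leq C\ell + T
  \end{cases}
\]
defines a homotopy of length $T$, relative to endpoints, from a padding of $\sigma \circ w_i$ to a padding of $u_i$.
Both paddings have length $\Lambda = C\ell + 2T$.

Since $2T \leq \ell/2$, Lemma~\ref{lem:doubling} applies to $\sigma \circ w$, with $\bar{u}_i = u_i \circ s_{2C}$.
Here $K \leq 2C+1$, $\Lambda = (4C^2+2)T$, and $N \leq n$.
Writing $u = u_1 \cdots u_N$, we obtain a homotopy of length $O(T \log n)$ from $\sigma \circ w$ to $u \circ s_{2C}$.
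Composing with $\sigma$ gives a homotopy of the same length from $\sigma^2 \circ w$ to
\[
  \sigma \circ (u \circ s_2) \circ s_C,
\]
which is joined to the constant map in $T$ more steps by $(*)$.
Restricting to $I_n$, we conclude that $f \circ (\mathrm{id} \bx s_{C^2}^{\square (m-j)})$ is joined to the constant map in $O((\log n)^j)$ steps.
A sufficiently large multiple of $C^2$ is therefore a constant for $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(1)]
This is the case $j = m$ of Proposition~\ref{prop:mixed}.
\end{proof}

\subsection{The linear lower bound}

An infinite homotopy group gives rise to a conserved flux, which can leave a box only through its sides.
To make this precise, we use the cellular chain complex $C_*(X)$ of a cubical set $X$.
It is the free abelian group on the cubes of $X$, modulo those in the image of a degeneracy or a connection.

For a stable map $g \colon I_\infty^{\square k} \to R$, let $S(g) \in C_k(\N_1 R)$ be the sum of the restrictions of $g$ to the unit $k$-cubes of $\Z^k$.
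By stability, all but finitely many terms are degenerate.
If $g$ lies in the image of a degeneracy or a connection, then so does each term.
Since interior faces cancel, we obtain a chain map $S \colon C_*(\N R) \to C_*(\N_1 R)$.
It restricts to the identity on $C_*(\N_1 R)$, and is thus a quasi-isomorphism by Theorem~\ref{thm:nerve}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
Only the lower bound needs proof.
Let $k \leq m$ be least with $A_k(R)$ infinite.
Restricting nullhomotopies to a face shows that $\delta^m_R \geq \delta^k_R$, so we may assume $m = k$.
By Proposition~\ref{prop:cover}, every map $I_n^{\square k} \to \widetilde{R}$ is joined to some constant map in $\delta^k_R(n)$ steps.

If $k = 1$, the graph $\widetilde{R}$ is infinite, connected, and of bounded degree.
It therefore contains a walk of length $n$ whose endpoints are at distance $n$.
Each endpoint moves by at most one edge per step, so $\delta^1_R(n) \geq n/2$.

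If $k \geq 2$, the graph $\widetilde{R}$ is finite.
Then $|\N_1 \widetilde{R}|$ is a simply connected complex with finitely many cells in each dimension, whose homotopy groups below degree $k$ are finite.
By Serre's theorems \cite{Ser53}, the group $A_k(\widetilde{R})$ is finitely generated and its Hurewicz homomorphism has finite kernel.
Hence there is a map $g \colon I_L^{\square k} \to \widetilde{R}$, constant on the boundary, whose homology class has infinite order.
For any map $f$ from a finite $k$-dimensional box to $\widetilde{R}$ and any cochain $c$, write $c(f)$ for the sum of the values of $c$ on the unit $k$-cubes of $f$.
Since $S$ is a quasi-isomorphism, there is a cocycle $c \colon C_k(\N_1 \widetilde{R}) \to \Q$ with $c(g) = 1$.
As $\N_1 \widetilde{R}$ has finitely many $k$-cubes, $c$ is bounded on them by some $b > 0$.

Let $f \colon I_n^{\square k} \to \widetilde{R}$ consist of $\lfloor n/L \rfloor^k$ copies of $g$, and be constant elsewhere.
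Consider a homotopy of length $t$ from $f$ to a constant map.
The cocycle $c$ vanishes on its boundary, which consists of $f$, a constant map, and $2k$ sides with $n^{k-1} t$ unit cubes each.
Thus $\lfloor n/L \rfloor^k = c(f) \leq 2kb\, n^{k-1} t$, and so $t = \Omega(n)$.
\end{proof}

\subsection{Optimality of the exponent}

The graph in Theorem~\ref{thm:optimal} is a cone on a torus, in which one travels twice as fast on the base as anywhere else.
A map that uses the full speed has no room to enter the cone.
A similar obstruction underlies the logarithmic example of \cite{GHO22}.

\begin{definition}
Let $\mathcal{E} = \{\pm 1\}^m$ and $\mathbb{T} = (\Z/9)^{\mathcal{E}}$.
For $\theta, \theta' \in \mathbb{T}$, let $\|\theta - \theta'\|$ be the largest cyclic distance between corresponding coordinates.
The graph $D_m$ has as vertices the pairs $(\theta,h)$ with $\theta \in \mathbb{T}$ and $0 \leq h \leq m+2$.
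Two vertices $(\theta,h)$ and $(\theta',h')$ are adjacent if one of the following holds:
\begin{enumerate}
  \item $|h - h'| \leq 1$ and $\|\theta - \theta'\| \leq 1$;
  \item $h = h' = 0$ and $\|\theta - \theta'\| \leq 2$;
  \item $h = h' = m+2$.
\end{enumerate}
We call $h$ the \emph{height}, and choose the base vertex at the top height $m+2$.
\end{definition}

\begin{lemma}\label{lem:cone}
We have $A_k(D_m) = 0$ for $1 \leq k \leq m$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:cut} to the height.
Replacing $h$ by $\max(h,t)$ deforms $D_m^+$ onto its top level, which is a complete graph.
So $D_m^+$ is contractible.

For $i = 1, 2$, let $\mathbb{T}_i$ be the graph on $\mathbb{T}$ with adjacency $\|\theta - \theta'\| \leq i$.
Replacing $h$ by $\min(h,t)$ deforms $D_m^0$ onto $\mathbb{T}_1$ and $D_m^-$ onto $\mathbb{T}_2$.
Up to homotopy, the inclusion $D_m^0 \subseteq D_m^-$ is thus the map $\mathbb{T}_1 \to \mathbb{T}_2$ that is the identity on vertices.
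A map from a box to $\mathbb{T}_i$ lifts to $\Z^{\mathcal{E}}$ with the corresponding adjacency, because the displacement of a coordinate around a unit square is at most $8$ and divisible by $9$.
The latter graph is the union of the cubes centered at the origin, and each of these contracts to the origin.
Hence both graphs $\mathbb{T}_i$ have $A_1 \cong (9\Z)^{\mathcal{E}}$ and no higher homotopy groups, and $\mathbb{T}_1 \to \mathbb{T}_2$ induces a weak equivalence of nerves.

It follows that the pushout in Lemma~\ref{lem:cut} is weakly equivalent to $\N_1 D_m^+$, which is weakly contractible.
\end{proof}

A \emph{monotone path} in $\Z^m$ is a sequence $x_0, \ldots, x_r$ for which there is $\varepsilon \in \mathcal{E}$ such that each step adds $\varepsilon_i$ to the $i$th coordinate, for some $i$.
In the remainder of this subsection, a \emph{cube of side $s$} is a product of $m$ intervals of $s$ integers each.

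\begin{definition}
Let $Q$ be a cube and $B \geq 2$ an integer.
A function $a \colon Q \to \{1, \ldots, B\}$ is \emph{$B$-sparse} if its restriction to any monotone path in $Q$ attains its minimum at fewer than $B$ points.
\end{definition}

\begin{lemma}\label{lem:hitting}
Let $f \colon I_n^{\square m} \to D_m$ be given by $f(x) = ((2\,\varepsilon \cdot x)_{\varepsilon \in \mathcal{E}}, 0)$, and let $F$ be a homotopy of length $\tau$ from $f$ to the constant map at the base vertex.
Let $a(x) \in \{1, \ldots, \tau\}$ be the first time $t$ at which $F(x,t)$ has top height.
Then $a$ is $4\tau$-sparse.
\end{lemma}
\begin{proof}
Let $x_0, \ldots, x_r$ be a monotone path with sign vector $\varepsilon$, and let $t+1$ be the minimum of $a$ on it.
Up to time $t$, the homotopy carries this path into $D_m^-$.
The coordinate $\theta_\varepsilon$ therefore lifts to a function $u \colon I_r \bx I_t \to \Z$ that changes by at most $2$ along each edge.
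Since $u(r,0) - u(0,0) = 2r$, we have $u(r,t) - u(0,t) \geq 2r - 4t$.

If $i \geq 1$ and $a(x_i) = t+1$, then $F(x_i,t)$ has positive height, and so $u(i,t) - u(i-1,t) \leq 1$.
There are thus at most $4t$ such indices.
Counting $x_0$, the minimum is attained at most $4t + 1 < 4\tau$ times.
\end{proof}

It remains to show that a sparse function takes large values.
We induct on the dimension, using projections.

\begin{lemma}\label{lem:projection}
Let $a \colon Q \to \{1,\ldots,B\}$ be $B$-sparse, and let $a'$ be the function on an $(m-1)$-dimensional cube obtained by minimizing $a$ over one coordinate.
Then $a'$ is $B^2$-sparse.
\end{lemma}
\begin{proof}
Suppose that $a'$ attains its minimum $t$ on some monotone path at $B^2$ points.
Above each of them, choose a point at which $a = t$.
By the Erd\H{o}s--Szekeres theorem \cite{ES35}, the omitted coordinate is weakly monotone along some $B$ of these points.
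They lie on a monotone path in $Q$ that projects into the given one.
On this path $a \geq t$, which contradicts sparseness.
\end{proof}

\begin{lemma}\label{lem:sparse}
Put $c_0 = 12$ and $c_m = 2^{m+2} c_{m-1}$.
For an integer $r \geq 1$, put $g_0 = 0$ and $g_m = r(g_{m-1} + 1)$.
If $a$ is a $B$-sparse function on an $m$-dimensional cube $Q$ of side $s \geq B^{c_m r}$, then there is a subcube of side at least $\sqrt{s}$ on which $a \geq \min_Q a + g_m$.
\end{lemma}
\begin{proof}
For $m = 0$ there is nothing to prove.
For $m \geq 1$, we prove the following claim.
Let $Q' \subseteq Q$ be a cube of side $s'$, put $t = \min_{Q'} a$ and $\sigma = \lfloor s'/B^5 \rfloor$, and assume that $\sigma \geq \sqrt{s}$.
Then $Q'$ has a subcube of side $\sigma$ on which $a > t + g_{m-1}$.
The lemma follows by applying the claim $r$ times, since each application divides the side by at most $B^6$, and $B^{6r} \leq \sqrt{s}$.

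Suppose that the claim fails.
Since $B^2(2B+1) \leq B^5$, we can place $B^2$ disjoint cubes of side $(2B+1)\sigma$ along the main diagonal of $Q'$.
Inside each one, consider the $B+1$ concentric cubes of sides $\sigma, 3\sigma, \ldots, (2B+1)\sigma$.
The minima of $a$ over these cubes are weakly decreasing and at most $t + g_{m-1}$.
Since $a$ takes at most $B$ values, two consecutive minima agree.
So each diagonal cube contains a point $p$, together with all of $p + [-\sigma,\sigma]^m$, such that
\[
  a(p) \leq t + g_{m-1} \qquad \text{and} \qquad a \geq a(p) \ \text{ on } \ p + [-\sigma,\sigma]^m.
\]
At some $B$ of these points, $a$ takes the same value $t^*$.
To contradict sparseness, it suffices to join any two consecutive ones, $p$ and $p'$, by an increasing path on which $a \geq t^*$.

Consider the intervals $U_i = p_i + [0,\sigma]$ and $V_i = p'_i - [0,\sigma]$ for $1 \leq i \leq m$, and note that $U_i$ lies below $V_i$.
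For $k = 1, \ldots, m$ in turn, minimize $a|_{Q'}$ over the $k$th coordinate and restrict the result to
\[
  W_k = V_1 \times \cdots \times V_{k-1} \times U_{k+1} \times \cdots \times U_m.
\]
This function is at least $t$, and it is $B^2$-sparse by Lemma~\ref{lem:projection}.
By induction, we can shrink all $2m$ intervals to a common length, at least the square root of the previous one, so that it is at least $t + g_{m-1}$ on $W_k$.
The inductive hypothesis applies each time, because the lengths stay at least $\sigma^{1/2^m} \geq (B^2)^{c_{m-1} r}$.
At the end, for every $k$, we have $a \geq t^*$ on all lines of $Q'$ in direction $k$ that lie over $W_k$.

Choose $y \in \prod_i U_i$ and $z \in \prod_i V_i$.
Go from $p$ to $y$ within $p + [0,\sigma]^m$, then from $y$ to $z$ by increasing the coordinates $1, \ldots, m$ in this order, and then from $z$ to $p'$ within $p' - [0,\sigma]^m$.
The $k$th leg of the middle part lies over $W_k$, so $a \geq t^*$ along the whole path.
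\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The homotopy groups were computed in Lemma~\ref{lem:cone}.
Let $\tau = \delta^m_{D_m}(n)$.
We may assume that $\tau \leq (\log n)^m$.
Then, for large $n$, the integer $r = \lfloor \log n / (c_m \log 4\tau) \rfloor$ is positive and of order at least $\log n / \log\log n$.
Lemmas~\ref{lem:hitting} and~\ref{lem:sparse}, with $B = 4\tau$, give $\tau \geq g_m \geq r^m$.
\end{proof}

\section{Application to symbolic dynamics}\label{sec:shifts}

We first reduce the gluing gap of an arbitrary homshift to the function $\delta$ of a reflexive graph.
We then deduce the main theorem and examine how the gap depends on the dimension.

\subsection{Background on homshifts}

Let $H$ be a finite connected undirected graph with at least one edge.
Loops are now allowed but not required.
Let $d \geq 2$.
A \emph{pattern} on a subset of $\Z^d$ is a function $p$ to the vertices of $H$ such that $p(x)$ and $p(y)$ are adjacent whenever $|x - y|_1 = 1$.
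The \emph{homshift} $X^d_H$ is the set of patterns on $\Z^d$.

A site of $\Z^d$ is even or odd according to the sum of its coordinates.
If $H$ is bipartite, there is a parity obstruction to gluing.
In that case we fix one side of $H$, and say that a pattern is \emph{in phase} if it sends the even sites to this side.
If $H$ is not bipartite, all patterns are in phase.

\begin{definition}
The \emph{gluing gap} $\gamma^d_H(n)$ is the least $g \geq 1$ with the following property.
Whenever two translates of $\{0,\ldots,n\}^d$ are at $\ell^\infty$-distance at least $g$, any two patterns on them that are in phase extend to a common element of $X^d_H$.
\end{definition}

For bipartite $H$, this is the phased version of the gap used in \cite{CM18,GHO22}, up to constants.
The next graph is the part of the exponential graph $H^{K_2}$ spanned by its looped vertices, or one component of it (cf.~\cite{Doc09}).

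\begin{definition}
The \emph{edge graph} $E(H)$ has as vertices the ordered pairs $(a,b)$ of adjacent vertices of $H$, with $a$ in the chosen side if $H$ is bipartite.
We put $(a,b) \sim (a',b')$ if $a$ is adjacent to $b'$ and $a'$ is adjacent to $b$.
\end{definition}

This relation is reflexive and symmetric.
Pairs with a common first or second entry are adjacent.
Since any two possible first entries are joined by a walk of even length in $H$, the graph $E(H)$ is connected.

\begin{proposition}\label{prop:comparison}
Put $\delta = \delta^{d-1}_{E(H)}(n)$.
Then $\delta - 2 \leq \gamma^d_H(n) \leq 2\delta + 1$.
If every vertex of $H$ has a loop, the same holds with $\delta = \delta^{d-1}_H(n)$.
\end{proposition}
\begin{proof}
Given a map $F = (F_1,F_2)$ from a box to $E(H)$, let $p_F$ equal $F_1$ on even sites and $F_2$ on odd sites, and define $p'_F$ the other way round.
By the definition of $E(H)$, the assignment $F \mapsto (p_F,p'_F)$ is a bijection onto the pairs of pointwise adjacent patterns whose first member is in phase.
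Two such pairs with a common member correspond to pointwise adjacent maps.
Moreover, every pattern on $\{0,\ldots,n\}^d$ has a pointwise adjacent one, obtained by substituting $|x_1 - 1|$ for $x_1$.
So every pattern in phase on a translate of this cube has the form $p_F$.

For the upper bound, suppose that the two cubes are at distance at least $2\delta + 1$ in the last direction, say, and write the given patterns as $p_F$ and $p_{F'}$.
Extend each of the two facing layers of $F$ and $F'$ by a homotopy of length $\delta$ to the constant map at the base vertex.
Extend both results in the other directions by the nearest point retraction.
Fill the layers in between with the base vertex, and repeat the outermost layers.
This gives a map $F'' \colon I_\infty^{\square d} \to E(H)$, and $p_{F''}$ is the required configuration.

For the lower bound, let $f \colon I_n^{\square (d-1)} \to E(H)$ correspond to $(p,p')$, and let the constant map at the base vertex correspond to $(c,c')$.
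Let $g$ be the even number among $\gamma^d_H(n)$ and $\gamma^d_H(n) + 1$.
Stack copies of $p$ and $p'$ alternately downwards from height $0$, starting with $p$, and copies of $c$ and $c'$ alternately upwards from height $g$, starting with $c$.
The two resulting patterns on cubes are in phase.
Gluing them gives layers $p = p_0, p_1, \ldots, p_g = c$, each pointwise adjacent to the next.
Then
\begin{equation}\label{eq:layers}
  (p_0,p'),\ (p_0,p_1),\ (p_2,p_1),\ (p_2,p_3),\ \ldots,\ (p_g,p_{g-1}),\ (c,c')
\end{equation}
is a homotopy of length $g + 1$ from $f$ to the constant map.

If $H$ is reflexive, patterns are the same as maps to $H$, and both arguments apply to $H$ directly.
\end{proof}

\subsection{The gluing gap in every dimension}

\begin{theorem}\label{thm:main}
Let $d \geq 2$, and let $H$ be a finite connected graph with at least one edge.
\begin{enumerate}
  \item If $A_k(E(H))$ is finite for all $1 \leq k \leq d-1$, then $\gamma^d_H(n) = O((\log n)^{d-1})$.
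  \item Otherwise, $\gamma^d_H(n) = \Theta(n)$.
\end{enumerate}
If $H$ is reflexive, one may use $A_k(H)$ in place of $A_k(E(H))$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:dichotomy} and Proposition~\ref{prop:comparison}.
\end{proof}

For $d = 2$, this recovers the dichotomy of \cite{GHO22}.
In higher dimensions, both the rate and the criterion change.

\begin{corollary}\label{cor:examples}
Let $d \geq 2$.
\begin{enumerate}
  \item The graph $H = D_{d-1}$ satisfies
  \[
    \gamma^d_H(n) = \Omega\bigl( (\log n / \log\log n)^{d-1} \bigr) \qquad \text{and} \qquad \gamma^d_H(n) = O((\log n)^{d-1}).
  \]
  \item The graph $H = S_d$ has polylogarithmic gap in dimensions at most $d$, and linear gap in all higher dimensions.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:optimal}, Proposition~\ref{prop:comparison}, and Theorem~\ref{thm:main}.
Part (2) follows from Example~\ref{ex:sphere} and Theorem~\ref{thm:main}.
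\end{proof}

\begin{remark}
Suppose that $A_1(E(H))$ is finite, so that the universal cover $R$ of $E(H)$ can be found by coset enumeration.
By the rational Hurewicz theorem, the gap in dimension $d$ is linear if and only if $H_k(\N_1 R; \Q) \neq 0$ for some $2 \leq k \leq d-1$.
This is a finite computation with cubes of dimension at most $d$.
The undecidability found in \cite{CGHO25} is thus confined to the fundamental group.
\end{remark}

\subsection{Block gluing and the dimension}

We end by showing that even a bounded gap can become linear in the next dimension.
Let $H$ be the graph of the rhombic dodecahedron, that is, the incidence graph of the vertices and the triangles of an octahedron.
We represent the vertices by the vectors $\pm e_1, \pm e_2, \pm e_3$, and the triangles by the vectors $(\pm 1, \pm 1, \pm 1)$.
A vertex is incident to a triangle if and only if their inner product is $1$.
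Patterns in phase will send even sites to vertices.

\begin{theorem}\label{thm:rhombic}
The gap $\gamma^2_H$ is bounded, and $\gamma^3_H(n) = \Theta(n)$.
The same holds for the reflexive graph $E(H)$.
In particular, $X^d_{E(H)}$ is block gluing for $d = 2$ and not for $d = 3$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:comparison}, the gaps of $H$ and of $E(H)$ are both comparable to $\delta^{d-1}_{E(H)}$.
So it suffices to treat $H$.

Suppose that two patterns $p$ and $q$ on $\Z$ agree on all even sites, or on all odd sites.
Then $x \mapsto p(x+1)$ is pointwise adjacent to both.
Every pattern on $\{0,\ldots,n\}$ extends to $\Z$ by reflection.
In view of \eqref{eq:layers}, the first assertion will follow if we carry an arbitrary pattern $p$ in phase on $\Z$ to a fixed $2$-periodic one by five changes, each affecting a single parity class.

Consider a maximal run of even sites at which $p = -e_3$.
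The at most two even sites flanking it have values on the equator, which is a $4$-cycle.
So we can choose, for each run, an equatorial vertex that equals or shares an edge with both of these values.
Let $w$ be the function on even sites given by this choice on each run, and by $p$ elsewhere.
We make the following changes in order.
\begin{enumerate}
  \item At each odd site next to a run, take a triangle containing $-e_3$ and the two neighbouring values of $w$.
  \item At the even sites, take $w$. The vertex $-e_3$ no longer occurs.
  \item At each odd site, take a triangle containing $e_3$ and the two neighbouring values.
  \item At the even sites, take $e_3$.
  \item At the odd sites, take $(1,1,1)$.
\end{enumerate}
Each change yields a pattern, and so $\gamma^2_H$ is bounded.

For the second assertion, consider a pattern $p$ in phase on a unit cube in $\Z^3$, and let $u$ be the sum of the values at its four even sites.
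Any two of these sites have a common neighbour, so no two of the values are opposite.
Hence each of them has inner product at least $1$ with $u$.
Each odd site is adjacent to three even ones, so its value has inner product at least $3 - 1$ with $u$.
It follows that the multilinear interpolation of $p$ never vanishes.
Normalizing it, we associate to every pattern in phase on a solid box a continuous, piecewise smooth map $\varphi_p$ to $S^2$.
Its derivatives are bounded by an absolute constant, as there are only finitely many patterns on a unit cube.

Choose a smooth map $\psi \colon \R^2/\Z^2 \to S^2$ of degree one, and a large even integer $L$.
Define an $L$-periodic function $p$ on $\Z^2$ as follows.
At an even site $x$, let $p(x)$ be a vertex having the largest inner product with $\psi(x/L)$, and at an odd site choose a triangle in the same way.
The largest coordinate of a unit vector has absolute value at least $1/\sqrt{3}$.
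For large $L$, this implies that $p$ is a pattern, and that $\varphi_p(y)$ has positive inner product with $\psi(y/L)$ for all $y \in \R^2$.
So $\varphi_p$ has degree one on each period.

As in the proof of Proposition~\ref{prop:comparison}, there is a pattern on $\{0,\ldots,n\}^2 \times \{0,\ldots,g\}$, with $g \leq \gamma^3_H(n) + 1$, whose bottom layer is $p$ and whose top layer takes only two values.
Restrict it to $[0,n']^2 \times [0,g]$, where $n' = L\lfloor n/L \rfloor$, and pull back the area form of $S^2$.
Its integral over the boundary of this box vanishes.
The bottom contributes $\pm 4\pi (n'/L)^2$, the top contributes $0$ since it is mapped to an arc, and the sides contribute $O(ng)$.
Thus $g = \Omega(n)$, and the matching upper bound holds for every homshift.
\end{proof}

\end{document}
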